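\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand\R{\mathbb{R}}
\newcommand\id{{\operatorname{id}}}

\begin{document}

\title[The nilpotent dimension lemma]{A short proof of the nilpotent Freiman dimension lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Breuillard, Green and Tao showed that a $K$-approximate subgroup of a simply-connected nilpotent Lie group lies in $\exp(K^{O(1)})$ cosets of a closed connected subgroup of dimension $K^{O(1)}$. We give a simpler proof, which consists in passing repeatedly to the kernel of a real character that takes few values. It gives $K^{5K^3}$ cosets and dimension less than $K^3$.
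\end{abstract}

\maketitle

\section{Introduction}

Freiman's dimension lemma (see \cite[Chapter 5]{tv-book}) implies that a finite subset $A$ of a real vector space with $|A+A| \leq K|A|$ has affine dimension $O(K)$, however large the ambient space may be. In a nilpotent group there is no such bound, since two elements can already generate a group of arbitrarily large class. Breuillard, Green and Tao \cite{bgt} proved that the lemma nevertheless survives for approximate subgroups, provided that one allows several cosets. The purpose of this note is to give a simpler proof of their theorem, in the following form.

\begin{theorem}\label{main}
Every $K$-approximate subgroup of a simply-connected nilpotent Lie group $G$ is contained in a union of at most $K^{5K^3}$ left cosets of a closed connected subgroup of dimension less than $K^3$.
\end{theorem}

Neither bound involves the dimension or the class of $G$. The corresponding bounds in \cite[Theorem 1.1]{bgt} are $K^{2+29K^9}$ and $K^9$. As in that paper, there is a consequence for abstract groups.

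\begin{corollary}\label{cor}
Every $K$-approximate subgroup of a residually torsion-free nilpotent group $G$ is contained in a union of at most $K^{5K^3}$ left cosets of a nilpotent subgroup of class at most $K^3$.
\end{corollary}

Tointon \cite{tointon} extended the method of \cite{bgt} to residually nilpotent groups with torsion. For arbitrary groups there is the much deeper structure theorem of \cite{bgt-structure}, whose proof gives no explicit number of cosets. A version of it with quasipolynomial bounds has been announced by Jing and Tran \cite{jing-tran}, who also report an independent proof by Gupta; see also \cite{quantitative}. We use none of these results, and our concern is the simplicity of the argument rather than the best bounds.

The proof in \cite{bgt} works upwards from the \emph{last} term of the lower central series that meets $A^2$ non-trivially. It finds there an element with a large centraliser, restricts to that centraliser, divides by a one-parameter subgroup and repeats. This requires two interlocking chains of subgroups, together with estimates that carry the size of an approximate group through each intersection and each quotient.

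We look instead at the \emph{first} factor of the lower central series that $A^2$ fails to span. A linear form witnessing this failure gives a homomorphism to $\R$ with few values on $A^2$, and we pass to its kernel. That is the only operation in the proof. When no factor fails, the dimension is already small, for the same reason as in Freiman's lemma. Thus the second chain, the centralisers and the approximate subgroups of quotients all disappear, as does the lemma on connected closures of finite-index subgroups. We never estimate the size of a product set or of its intersection with a subgroup.

Two ideas are borrowed from \cite{bgt}. The first is to bound the length of a chain of subgroups by attaching a different translate of $A$ to each step; this is \cite[Lemma 3.1]{bgt}, where it is traced to Gleason. We find the translate from an extreme point, as in the usual proof of Freiman's lemma. The second, from \cite[Proposition 4.1]{bgt}, is that commutators with a well-chosen element take few values because they lie both in a small power of $A$ and one step down the central series.

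Section \ref{facts} fixes the definitions. Section \ref{relative} contains the extreme point argument and Section \ref{character} constructs the homomorphism. The two are combined in Section \ref{end}.

\section{Basic facts on approximate groups and nilpotent groups}\label{facts}

\begin{definition}
Let $K \geq 1$. A \emph{$K$-approximate subgroup} of a group is a finite set $A$ with $\id \in A = A^{-1}$ such that $A^2 \subseteq XA$ for some set $X$ of size at most $K$.
\end{definition}

The definition in \cite{bgt} places further conditions on $X$, which we shall not need. By induction $A^n \subseteq X^{n-1}A$, so $A^n$ is covered by at most $K^{n-1}$ left translates of $A$. Also, since $A$ is symmetric, for any subgroup $H$ and any element $y$ we have
\begin{equation}\label{same}
g,h \in yA \cap H \quad \Longrightarrow \quad g^{-1}h \in A^2 \cap H.
\end{equation}

We write $[g,h]=g^{-1}h^{-1}gh$. By a \emph{character} of a Lie group we mean a continuous homomorphism to $(\R,+)$. The following textbook facts are all the Lie theory needed for Theorem \ref{main}.

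\begin{lemma}\label{lie}
Let $H$ be a closed connected subgroup of a simply-connected nilpotent Lie group, with lower central series $C_1=H$, $C_{j+1}=[C_j,H]$.
\begin{enumerate}
\item[(i)] Each $C_j$ is closed and connected, each $V_j := C_j/C_{j+1}$ is a real vector space, and $\sum_j \dim V_j = \dim H$.
\item[(ii)] For $j \geq 2$ the commutator induces a bilinear map $V_{j-1} \times V_1 \to V_j$, whose image spans $V_j$.
\item[(iii)] The kernel of a non-zero character of $H$ is closed and connected, and has dimension $\dim H-1$.
\end{enumerate}
\end{lemma}

These are read off from the Baker--Campbell--Hausdorff formula once $H$ is identified with its Lie algebra by the exponential map (see \cite[Chapter 1]{corwin-greenleaf}). The $C_j$ then form the lower central series of the Lie algebra, the map in (ii) is induced by the Lie bracket, and characters are linear forms.

\section{A relative form of Freiman's lemma}\label{relative}

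From now on $A$ is a $K$-approximate subgroup of a group $G$. Fix once and for all a family of at most $K^3$ left translates of $A$ covering $A^4$, and call its members \emph{tiles}. For a subgroup $H$ of $G$, let
\[ t(H) := \text{the number of tiles that meet } H. \]
Then $1 \leq t(H) \leq K^3$, and $t(H') \leq t(H)$ whenever $H' \subseteq H$.

\begin{lemma}\label{drop}
Let $\pi$ be a homomorphism from a subgroup $H$ of $G$ to a finite-dimensional real vector space $V$. If $\pi(A^2 \cap H)$ spans $V$, then
\[ t(H) \geq t(\ker \pi) + \dim V. \]
\end{lemma}

\begin{proof}
Suppose first that $V=\R$. Choose $b \in A^2 \cap H$ with $\pi(b)$ maximal; by symmetry $\pi(b)>0$. Some tile contains $b^2$, and so meets $H$. If this tile also contained an element $g$ of $\ker \pi$, then $g^{-1}b^2$ would lie in $A^2 \cap H$ by \eqref{same}, although $\pi(g^{-1}b^2)=2\pi(b)>\pi(b)$. Hence it misses $\ker\pi$, and $t(H) > t(\ker \pi)$.

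In general, choose a basis $v_1,\dots,v_d$ of $V$ inside $\pi(A^2 \cap H)$, and let $H_i$ be the preimage of the span of $v_1,\dots,v_i$. The $i$th coordinate of $\pi$ is a homomorphism $H_i \to \R$ which has kernel $H_{i-1}$ and takes the value $1$ on $A^2 \cap H_i$. By the first case, $t(\ker\pi)=t(H_0)<t(H_1)<\dots<t(H_d)=t(H)$.
\end{proof}

\section{A character with few values}\label{character}

\begin{proposition}\label{few}
Suppose that $G$ is a simply-connected nilpotent Lie group, and let $H$ be a closed connected subgroup with $\dim H \geq K^3$. Then some non-zero character of $H$ takes at most $K^5$ values on $A^2 \cap H$.
\end{proposition}

\begin{proof}
We use the notation of Lemma \ref{lie}. If the image of $A^2 \cap C_j$ spanned $V_j$ for every $j$, then Lemma \ref{drop} would give $t(C_j) \geq t(C_{j+1})+\dim V_j$ for every $j$. Summing, we would get $t(H) \geq 1+\dim H > K^3$, which is impossible.

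So let $j$ be the least index for which this image does not span $V_j$. Some non-zero linear form $\lambda$ on $V_j$ vanishes on it, and we regard $\lambda$ as a character of $C_j$ vanishing on $A^2 \cap C_j$. If $j=1$, then $\lambda$ is the character we want.

If $j \geq 2$, then by Lemma \ref{lie} (ii) the expression $\lambda([\gamma,g])$ defines a non-zero bilinear form on $V_{j-1} \times V_1$. The image of $A^2 \cap C_{j-1}$ spans $V_{j-1}$, so we can fix $\gamma \in A^2 \cap C_{j-1}$ such that
\[ \chi(g) := \lambda([\gamma,g]) \]
is a non-zero character of $H$. For $g \in A^2 \cap H$ we have $[\gamma,g] \in \gamma^{-1}A^6 \cap C_j$. This set is covered by at most $K^5$ sets of the form $yA \cap C_j$. On each of them $\lambda$ is constant, by \eqref{same} and because $\lambda$ vanishes on $A^2 \cap C_j$. Hence $\chi$ takes at most $K^5$ values on $A^2 \cap H$.
\end{proof}

\section{Proof of Theorem \ref{main} and Corollary \ref{cor}}\label{end}

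\begin{proof}[Proof of Theorem \ref{main}]
Let $n(H)$ be the number of left cosets of $H$ that meet $A$. Start with $H=G$, so that $n(H)=1$. As long as $\dim H \geq K^3$, take the character $\chi$ given by Proposition \ref{few} and replace $H$ by $\ker \chi$. By Lemma \ref{lie} (iii), this ends at a closed connected subgroup $L$ with $\dim L<K^3$.

Consider one step. For $a \in A$ we have $A \cap aH \subseteq a(A^2 \cap H)$, and therefore
\[ n(\ker \chi) \leq |\chi(A^2 \cap H)| \cdot n(H). \]
If $\chi$ vanishes on $A^2 \cap H$, then neither $n$ nor $t$ increases. Otherwise $n$ is multiplied by at most $K^5$, while $t$ falls by at least one, by Lemma \ref{drop}. Since $1 \leq t \leq K^3$, there are fewer than $K^3$ steps of the second kind. Hence $n(L) \leq K^{5K^3}$.
\end{proof}

\emph{Remark.} The finiteness of $A$ was used only to choose $b$ in Lemma \ref{drop}, where any $b \in A^2 \cap H$ with $2\pi(b)>\sup \pi(A^2 \cap H)$ would serve. That lemma is applied only to continuous homomorphisms on closed subgroups. So Theorem \ref{main} holds, with the same proof, if $A$ is relatively compact rather than finite.

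\begin{proof}[Proof of Corollary \ref{cor}]
We follow the deduction in \cite{bgt}. A translate $xA$ that meets $A^2$ has $x \in A^3$, so we may assume that $A$ generates $G$. Put $s=\lfloor K^3 \rfloor$, and let $F$ be the finite set of non-trivial commutators $[\dots[[a_0,a_1],a_2],\dots,a_s]$ with all $a_i \in A^2$. By hypothesis each element of $F$ has non-trivial image in some torsion-free nilpotent quotient of $G$. The image of $G$ in the product of these finitely many quotients is finitely generated, torsion-free and nilpotent. By Malcev's theorem \cite[Theorem 2.18]{raghunathan}, every such group embeds in a simply-connected nilpotent Lie group. We thus have a homomorphism $\pi$ from $G$ to such a Lie group with $F \cap \ker \pi=\varnothing$.

Let $L$ be the subgroup given by Theorem \ref{main} for the $K$-approximate subgroup $\pi(A)$, and put $S=A^2 \cap \pi^{-1}(L)$. The class of $L$ is at most $\dim L \leq s$. So every commutator of the above form with entries in $S$ lies in $\ker \pi$, and hence is trivial. It follows that the group $\langle S \rangle$ generated by $S$ is nilpotent of class at most $s$. Finally, if $a,b \in A$ and $\pi(a)L=\pi(b)L$, then $a^{-1}b \in S$. Thus $A$ meets at most $K^{5K^3}$ left cosets of $\langle S \rangle$.
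\end{proof}

\begin{thebibliography}{9}

\bibitem{bgt}
E.~Breuillard, B.~Green and T.~Tao, \emph{A nilpotent Freiman dimension lemma}, European J. Combin. \textbf{34} (2013), 1287--1292; arXiv:1112.4174.

\bibitem{bgt-structure}
E.~Breuillard, B.~Green and T.~Tao, \emph{The structure of approximate groups}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{116} (2012), 115--221.

\bibitem{corwin-greenleaf}
L.~Corwin and F.~P.~Greenleaf, \emph{Representations of nilpotent Lie groups and their applications, Part I}, Cambridge University Press, 1990.

\bibitem{jing-tran}
Y.~Jing and C.-M.~Tran, \emph{Convex models and quantitative structures of approximate groups}, preprint, arXiv:2612.50744.

\bibitem{raghunathan}
M.~S.~Raghunathan, \emph{Discrete subgroups of Lie groups}, Springer, 1972.

\bibitem{tv-book}
T.~Tao and V.~Vu, \emph{Additive combinatorics}, Cambridge University Press, 2006.

\bibitem{tointon}
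M.~C.~H.~Tointon, \emph{Approximate subgroups of residually nilpotent groups}, Math. Ann. \textbf{374} (2019), 499--515; arXiv:1509.03876.

\bibitem{quantitative}
\emph{The quantitative structure of approximate groups}, preprint, arXiv:2612.19666.

\end{thebibliography}

\end{document}
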